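# A JT/KPZ correspondence at finite brane angle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the correspondence between Jackiw–Teitelboim (JT) gravity and the open Kardar–Parisi–Zhang (KPZ) equation to end-of-the-world branes that meet at an angle or lie a finite distance apart. On the KPZ side, the new modulus is a weight $z>0$ for each passage of the directed polymer from one wall to the other. We prove that the Schwarzian path integral between the branes, times a free field, is stationary for this deformed equation, for every $z$ and all real boundary parameters. The whole boundary reparametrisation is a function of the solution, so crossed correlators are matched as well. We also compute the growth rate, which gives the quenched large deviations of the number of passages.

## 1 Introduction

Picture a thread lying along a narrow channel full of impurities. The impurities pull it about, and now and then it leaves one wall and reaches the other. How often does this happen? The answer turns out to be a quantity in two-dimensional gravity.

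The logarithm of the thread's partition function obeys the open KPZ equation,
$$
\partial_th=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+\xi,\qquad \partial_xh(t,0)=u,\quad \partial_xh(t,L)=-v, \tag{1.1}
$$
where $\xi$ is spacetime white noise. As usual, this means that $e^h$ solves the stochastic heat equation with Robin coefficients $u-\frac12$ and $v-\frac12$. The stationary profile is known to be the upper of two interacting Brownian layers, whose gap follows Liouville quantum mechanics [3–6].

Liouville quantum mechanics also describes JT gravity. Watanabe [1] used this to identify the stationary measure with the JT path integral between two end-of-the-world (EOW) branes, and matched uncrossed correlators. Ghosal, Matsui, Watanabe, Yang and Zhou [2] proved the match for all real $u,v$. They also built a reparametrisation from the gap, and obtained Schwarzian weights by reweighting its law.

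In these works the height sees only the sum of a gravitational field and a free field, and the Schwarzian weight does not come from the dynamics. Moreover, two geodesic branes have a relative position, and no KPZ parameter corresponds to it.

Our claim is that *the missing gravitational data are the imaginary part of the height.* Keep the noise real but let $h$ be complex. Impose the conditions (1.1) on $\operatorname{Re}h$, and set $\operatorname{Im}h(t,0)=0$ and $\operatorname{Im}h(t,L)=\alpha\in(0,\frac\pi2)$. Then, up to a real additive constant,
$$
h=\zeta-\tfrac12\log\varphi'+i\alpha\varphi \tag{1.2}
$$
is stationary. Here $\zeta$ is a Brownian motion, and $\varphi$ is the Schwarzian field of JT gravity between two branes meeting at angle $2\alpha$.

An equivalent real model gives the thread a weight $z=\cos\alpha$ for each wall-to-wall traversal. This makes sense for every $z>0$. The branes are disjoint for $z>1$, and the known correspondence is the borderline case $z=1$. Differentiating at this point answers our opening question. For $u,v>0$, the traversal rate is the variance of the JT energy divided by $u+v$.

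Section 2 presents the algebraic structure behind the result. Section 3 applies it to polymers and takes the continuum limit, and Section 4 describes the gravity side. Section 5 proves the correspondence, and Section 6 concludes. The estimates and the matching of correlators are in the appendices.

**Contributions.** The new results are the stationary measure for $z\ne1$ (Theorem 1), its growth rate (Theorem 2), and the traversal statistics (Corollary 3). The method of local moves is due to Barraquand, Corwin and Yang [7], whose two-layer measure we rewrite and deform. The $z=1$ growth rate was found by Barraquand [8], assuming a continuum limit, and we use his lattice normalisation formula. The closest periodic result is the joint stationary measure for several slopes of Corwin, Gu and Sorensen [9].

## 2 Determinant weights

### 2.1 Vectors on a path

Fix $z>0$, real $u,v$, an integer $N\ge2$, and $a>\max(0,-u,-v)$. For a vector $Z=(P,Q)=Pe_1+Qe_2$, define
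$$
\ell(Z)=P+zQ,\qquad r(Z)=zP+Q .
$$

A *path* is an integer sequence $\mathbf t=(t_0,\dots,t_N)$ with steps $\sigma_j=t_j-t_{j-1}=\pm1$. Edge $j$ joins vertices $j-1$ and $j$. We call its upper end $j^+$ and its lower end $j^-$. A *peak* is a vertex above all its neighbours, and a *valley* is one below them.

A configuration assigns to each vertex a number $\tau_j>0$ and a vector $Z_j$ in the positive quadrant, subject to
$$
Z_0=P_0e_1,\qquad Z_N=Q_Ne_2,\qquad D_j\equiv\det(Z_{j-1},Z_j)=\tau_{j^+}.
$$
The vertices carry the potentials
$$
W_j=\frac{\tau_j\det(Z_{j-1},Z_{j+1})}{D_jD_{j+1}}\quad(0<j<N),\qquad
W_0=\frac{\tau_0\,\ell(Z_1)}{D_1\,\ell(Z_0)},\qquad
W_N=\frac{\tau_N\,r(Z_{N-1})}{D_N\,r(Z_N)} .
$$
The bulk terms have the form of the horocyclic potential of Goncharov and Shen [13]. Our basic object is the measure
$$
\begin{aligned}
M_{\mathbf t}={}&\Big(\frac{\tau_0}{\ell(Z_0)^2}\Big)^{u}\Big(\frac{\tau_N}{r(Z_N)^2}\Big)^{v}e^{-\sum_jW_j}
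\prod_{j=1}^N\Big(\frac{\tau_{j^-}}{\tau_{j^+}}\Big)^a\delta(D_j-\tau_{j^+})\\
&\times dP_0\,dQ_N\prod_{j=1}^{N-1}d^2Z_j\prod_{j=0}^N\frac{d\tau_j}{\tau_j}.
\end{aligned}
$$
It is invariant under the scaling $(Z,\tau)\mapsto(cZ,c^2\tau)$.

### 2.2 Local moves

**Lemma 1.** *Let $\mathbf t'$ be obtained from $\mathbf t$ by raising a valley $j$ to a peak. On either path, a configuration is determined by $W_j$ and the data at the other vertices. In these coordinates $M_{\mathbf t}=M_{\mathbf t'}$. The variable $W_j$ is independent of the rest, and is Gamma distributed with shape $2a$, $a+u$ or $a+v$ for $0<j<N$, $j=0$ or $j=N$ respectively. At the peak, in these three cases,*
$$
Z_j=\frac{Z_{j-1}+Z_{j+1}}{W_j},\qquad Z_0=\frac{\ell(Z_1)}{W_0}e_1,\qquad Z_N=\frac{r(Z_{N-1})}{W_N}e_2 . \tag{2.1}
$$

*Proof.* Let $0<j<N$ and $D=\det(Z_{j-1},Z_{j+1})$. Any three plane vectors satisfy
$$
D\,Z_j=D_{j+1}Z_{j-1}+D_jZ_{j+1}. \tag{2.2}
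$$
So the constraints fix $Z_j$ once $\tau_j$ is given, and on both paths the other data must satisfy $D>0$. Integrating $Z_j$ against its two delta functions gives $1/D$.

- At a valley, $D_j=\tau_{j-1}$, $D_{j+1}=\tau_{j+1}$ and $W_j=\tau_jD/(\tau_{j-1}\tau_{j+1})$.
- At a peak, $D_j=D_{j+1}=\tau_j$ and $W_j=D/\tau_j$, which gives (2.1).

In both cases $d\tau_j/\tau_j$ becomes $dW_j/W_j$, and the two edge factors multiply to $W_j^{2a}(\tau_{j-1}\tau_{j+1}/D^2)^a$.

The only other terms involving vertex $j$ are $W_{j\pm1}$. By (2.2), their sum is
$$
\frac1D\Big(\tau_{j-1}\frac{D_{j+1}}{D_j}+\tau_{j+1}\frac{D_j}{D_{j+1}}\Big)
$$
plus terms not involving that vertex. The displayed quantity equals $(\tau_{j-1}+\tau_{j+1})/D$ in both cases. This proves the bulk statement.

For $j=0$ we have $D_1=P_0Q_1$, so the $P_0$ integral gives $1/Q_1$. The potential $W_1$ depends on $Z_0$ only through $Z_0/D_1=e_1/Q_1$.

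- At a valley, $P_0=\tau_1/Q_1$ and $W_0=\tau_0Q_1\ell(Z_1)/\tau_1^2$.
- At a peak, $P_0=\tau_0/Q_1$ and $W_0=\ell(Z_1)/P_0$.

In both cases the edge factor times the boundary factor is
$$
W_0^{a+u}\Big(\frac{\tau_1}{Q_1\ell(Z_1)}\Big)^a\Big(\frac{Q_1}{\ell(Z_1)}\Big)^u .
$$
The case $j=N$ is the mirror image. ∎

### 2.3 Gamma variables

Let $X_j,Y_j$, for $1\le j\le N$, be independent Gamma variables of shape $a$, with expectation $\mathbb E_0$. Define $g_j$, $\iota_j$ and $\ell_j/\ell_0$ by
$$
\frac{g_j}{g_{j-1}}=\Big(\frac{X_j}{Y_j}\Big)^{\sigma_j},\qquad
\iota_j=\sqrt{\frac{g_{j-1}g_j}{X_jY_j}},\qquad \sum_j\iota_j=1,\qquad
\frac{\ell_j}{\ell_{j-1}}=X_j^{-\sigma_j}.
$$
Put $f_j=\sum_{i\le j}\iota_i$ and
$$
w_N=g_0^u\,g_N^v\,e^{(1-z^2)g_N},\qquad \mathcal Z_N=\mathbb E_0w_N .
$$
Reversing a step $\sigma_j$ amounts to exchanging $X_j$ and $Y_j$, so $\mathcal Z_N$ does not depend on the path.

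**Lemma 2.** *Up to a constant, $M_{\mathbf t}$ is $d\ell_0/\ell_0$ times the law of $(X,Y)$ weighted by $w_N$, where $Z_j=\ell_j\,(1-f_j,\ f_j/z)$.*

*Proof.* Given a configuration, set
$$
\ell_j=\ell(Z_j),\quad f_j=\frac{zQ_j}{\ell_j},\quad g_j=\frac{z\tau_j}{\ell_j^2},\quad X_j=\frac{\ell_{j^-}}{\ell_{j^+}},\quad X_jY_j=\frac{\tau_{j^-}}{\tau_{j^+}} .
$$
Then $d^2Z_j=\ell_j\,d\ell_j\,df_j/z$ and $D_j=\ell_{j-1}\ell_j(f_j-f_{j-1})/z$. Constraint $j$ reads $f_j-f_{j-1}=\iota_j$.

Since $f_0=0$ and $f_N=1$, integrating over the $f_j$ turns the delta functions and the volume element into
$$
\delta\Big(\sum_j\iota_j-1\Big)\prod_{j=0}^N\frac{d\ell_j}{\ell_j}\frac{d\tau_j}{\tau_j}.
$$
The remaining delta function removes the integral over $\log g_0$.

Applying $\ell$ to (2.2) splits each bulk $W_j$ into one term per incident edge. This term is $X$ at an upper end and $Y$ at a lower end. The potential $W_0$ is already such a term. Because $W_N$ contains $r$ instead of $\ell$, it exceeds its term by
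$$
\frac{\tau_N}{D_N}\Big(\frac{r(Z_{N-1})}{r(Z_N)}-\frac{\ell_{N-1}}{\ell_N}\Big)=(z^2-1)g_N .
$$
Thus $\sum_jW_j=\sum_j(X_j+Y_j)+(z^2-1)g_N$. Finally, the boundary factors equal $(g_0/z)^u(zg_N)^v$. ∎

## 3 Polymers and the open KPZ equation

### 3.1 The log-gamma polymer and its stationary measure

Take $N$ even, and consider the sites $(n,x)$ with $0\le x\le N$ and $n+x$ odd. Attach to them independent weights $\omega$. The variable $1/\omega$ is Gamma distributed, with shape $2a$ in the bulk, $a+u$ at $x=0$, and $a+v$ at $x=N$. Define
$$
\begin{aligned}
Z(n,x)&=\omega(n,x)\,[Z(n-1,x-1)+Z(n-1,x+1)],\\
Z(n,0)&=\omega(n,0)\,\ell(Z(n-1,1))\,e_1,\\
Z(n,N)&=\omega(n,N)\,r(Z(n-1,N-1))\,e_2 .
\end{aligned} \tag{3.1}
$$
The component $P$ sums over polymer paths whose last wall was the left one, and $Q$ over those whose last wall was the right one. Each change of this label costs a factor $z$. At $z=1$, the sum $P+Q$ is the usual partition function on a strip.

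Consider the zigzag path through rows $n-1$ and $n$. One step of (3.1) raises all its valleys, using fresh variables $W_j=1/\omega$. By Lemma 1, this carries the measure of one zigzag to that of the next. The moves commute with scaling, so the same holds modulo scale.

Hence, whenever $\mathcal Z_N<\infty$, *the weighted law of Lemma 2 is stationary for (3.1), modulo an overall factor.* It gives the only stationary law of the normalised even rows. Indeed, the matrix taking row $0$ to row $2N$ has strictly positive entries, so it contracts Hilbert's projective metric.

### 3.2 Growth rate on the lattice

We now scale
$$
\varepsilon=\frac LN,\qquad a=\frac1\varepsilon+\frac12,\qquad \hat Z(n,x)=\varepsilon^{-n}Z(n,x),
$$
and place the site $(n,x)$ at time $\varepsilon^2n$ and position $\varepsilon x$. Appendix A shows that all expectations below are finite for large $N$.

Consecutive zigzags have opposite steps, so their laws differ by exchanging $X$ and $Y$. Over two time steps, $\log\ell(Z)$ at the lower end of edge $j$ therefore grows on average by $-\mathbb E\log(X_jY_j)$. By stationarity this does not depend on $j$. Its sum over $j$ is $-\partial_a\log(\Gamma(a)^{2N}\mathcal Z_N)$.

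The mean growth rate of $\log\ell(\hat Z)$ per unit time is thus
$$
\gamma_\varepsilon=\frac1{\varepsilon^2}\Big[\log\big(a-\tfrac12\big)-\psi(a)-\frac{\partial_a\log\mathcal Z_N}{2N}\Big], \tag{3.2}
$$
where $\psi$ is the digamma function.

### 3.3 Continuum limit

The limiting equation is the Itô equation
$$
\partial_tZ=\tfrac12\partial_x^2Z+\xi Z,\qquad Z=(P,Q), \tag{3.3}
$$
with one noise for both components and boundary conditions
$$
\begin{aligned}
x=0:&\quad Q=0,\quad \partial_x\ell(Z)=(u-\tfrac12)\,\ell(Z),\\
x=L:&\quad P=0,\quad \partial_xr(Z)=-(v-\tfrac12)\,r(Z).
\end{aligned} \tag{3.4}
$$
Solutions are understood in the mild sense, with the heat kernel constructed in Appendix B.

For $z=1$, $\log(P+Q)$ solves (1.1). For $z=\cos\alpha$, the function $h=\log(P+e^{i\alpha}Q)$ solves the complex problem of the introduction.

Let $B$ and $\zeta$ be independent Brownian motions started at zero, with variances $2$ and $\frac12$ per unit length. We again write $\mathbb E_0$ for their expectation. Define
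$$
f(x)=\frac{\int_0^xe^B}{\int_0^Le^B},\qquad w=f'(0)^uf'(L)^v\,e^{(1-z^2)f'(L)},\qquad \mathcal Z=\mathbb E_0w, \tag{3.5}
$$
and the profile
$$
Z_*=e^\zeta\,(f')^{-1/2}\,\big(1-f,\ f/z\big). \tag{3.6}
$$
The *mass* of a solution is $m(t)=\int_0^L(P+Q)\,dx$. On the lattice it is $m_n=2\varepsilon\sum_x(\hat P+\hat Q)(n,x)$, with half weight at $x=0,N$.

**Lemma 3.** *Let $N\to\infty$, and put $n=2\lfloor t/2\varepsilon^2\rfloor$.*

1. *If the initial rows converge uniformly to a continuous profile, then $\hat Z(n,\cdot)$ converges to the solution of (3.3)–(3.4) in finite-dimensional distributions. This holds jointly with the mass, and jointly for finitely many initial profiles.*
2. *We have $\mathcal Z_N\to\mathcal Z\in(0,\infty)$. The stationary row of unit mass converges in law, in the uniform norm, to $Z_*$ normalised to unit mass, under the weight $w/\mathcal Z$.*
3. *In the stationary state with $m_0=1$, $\log m_n$ is bounded in $L^2$. Moreover, $\gamma_\varepsilon\to\mathbb E_0[w\mathcal I]/\mathcal Z$. Here $\mathcal I$ is a functional of $Z_*$, affine in $(u,v)$, whose coefficients have all moments.*

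Part 2 is proved in Appendix A, and parts 1 and 3 in Appendix B.

## 4 JT gravity with two EOW branes

### 4.1 The Schwarzian on a wedge

Consider Euclidean JT gravity on a region bounded by two geodesic branes and an asymptotic boundary of length $L$. The dilaton forces the region to be hyperbolic. We hold the relative position of the branes fixed. In coordinates with $\rho\ge0$ and $0\le\varphi\le1$, the possibilities are as follows.

| Branes | Metric | $z$ |
|---|---|---|
| meet at angle $2\alpha<\pi$ | $d\rho^2+4\alpha^2\sinh^2\!\rho\,d\varphi^2$ | $\cos\alpha$ |
| are asymptotic, $\alpha=0$ | limit of either case | $1$ |
| lie at distance $2b$, $\alpha=ib$ | $d\rho^2+4b^2\cosh^2\!\rho\,d\varphi^2$ | $\cosh b$ |

In the last case the region ends on the common perpendicular of the branes.

The cutoff boundary is a curve $(\rho(x),\varphi(x))$ with $e^{-\rho}\propto\varphi'$. The standard reduction [10] gives the action $-\frac12\int\mathrm{Sch}(\tan\alpha\varphi,x)\,dx$ and the measure $\mathcal D\varphi/\varphi'$. The branes add $u\rho(0)+v\rho(L)$, where $u-\frac12$ and $v-\frac12$ are their tensions in the convention of [1, 11]. Dropping the total derivative in the Schwarzian leaves
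$$
I=\int_0^L\Big[\frac14\Big(\frac{\varphi''}{\varphi'}\Big)^2-\alpha^2\varphi'^2\Big]dx-u\log\varphi'(0)-v\log\varphi'(L).
$$
The first term, together with $\mathcal D\varphi/\varphi'$, is realised by the law $\mathcal W$ of the function $f$ in (3.5) [12, 16]. We therefore take the JT measure to be defined by
$$
d\nu_\alpha(\varphi)\propto\varphi'(0)^u\,\varphi'(L)^v\exp\Big(\alpha^2\int_0^L\varphi'^2\Big)\,d\mathcal W(\varphi). \tag{4.1}
$$

We will use Shavgulidze's quasi-invariance formula, as stated in [12], rescaled to $[0,L]$. For a smooth increasing diffeomorphism $F$ of $[0,1]$, it says that $\mathbb E_{\mathcal W}G(f)=\mathbb E_{\mathcal W}[G(F\circ\varphi)\,p_F(\varphi)]$, where
$$
p_F=\frac1{\sqrt{F'(0)F'(1)}}\exp\frac12\Big[\frac{F''(0)}{F'(0)}\varphi'(0)-\frac{F''(1)}{F'(1)}\varphi'(L)+\int_0^L\mathrm{Sch}(F,\varphi)\,\varphi'^2\Big].
$$
Following the same reference, choose $F(y)=\tan(\alpha y)/\tan\alpha$. Then
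$$
p_F\propto\exp\Big(-\alpha\tan\alpha\;\varphi'(L)+\alpha^2\int_0^L\varphi'^2\Big),\qquad (1-z^2)f'(L)=\alpha\tan\alpha\;\varphi'(L).
$$
The boundary exponentials in $p_F$ and $w$ cancel. Hence
$$
\varphi\sim\nu_\alpha\quad\Longleftrightarrow\quad f=\frac{\tan\alpha\varphi}{\tan\alpha}\sim\frac w{\mathcal Z}\,\mathcal W . \tag{4.2}
$$
The normalisation of (4.1) equals $\mathcal Z$ up to a factor independent of $L$.

### 4.2 Partition function

For $u,v>0$, Appendix A gives
$$
\mathcal Z=\int_0^\infty\frac{k\sinh2\pi k}{\pi^2}\,\frac{|\Gamma(u+ik)\Gamma(v+ik)|^2}{\Gamma(u+v)}\;{}_2F_1(v+ik,v-ik;u+v;1-z^2)\,e^{-Lk^2}dk . \tag{4.3}
$$
The relative position of the branes enters through one Jacobi function, which equals $1$ at $z=1$. For other real $u,v$, $\mathcal Z$ is given by (3.5), which is the entire continuation of (4.3).

## 5 JT/KPZ correspondence

### 5.1 Stationary measure

**Theorem 1.** *Let $L>0$, $z>0$ and $u,v\in\mathbb R$, and write $z=\cos\alpha$ as in Section 4.1. The JT measure (4.1) is normalisable. Let $\varphi\sim\nu_\alpha$, and let $\zeta$ be an independent Brownian motion of variance $\frac12$ per unit length. Then the law of*
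$$
(P,Q)=\frac{e^\zeta}{\sqrt{\varphi'}}\Big(\frac{\sin\alpha(1-\varphi)}{\sin\alpha},\ \frac{\sin\alpha\varphi}{\sin\alpha}\Big) \tag{5.1}
$$
*is stationary for (3.3)–(3.4), modulo multiplication by a positive constant. At $\alpha=0$ the formula is read as a limit.*

*Proof.* Normalisability follows from (4.2) and Lemma 3(2). Substituting $f=\tan(\alpha\varphi)/\tan\alpha$ into (3.6) gives (5.1), up to a constant.

Start the lattice model in its stationary state with unit mass. By Lemma 3(2) and Skorokhod's representation, we may assume that the initial rows converge uniformly. Lemma 3(1) then applies conditionally on them.

Write the row at time $t$ as $m_n\bar Z_n$, where $\bar Z_n$ has unit mass. By stationarity, $\bar Z_n$ converges in law to the normalised profile (5.1). By Lemma 3(3), $\log m_n$ is tight. Every subsequential limit is therefore of the form $m\bar Z$, with $0<m<\infty$ and with $\bar Z$ distributed as that normalised profile. By Lemma 3(1), this limit has the law of $Z(t,\cdot)$. ∎

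For $z<1$, (5.1) gives $P+e^{i\alpha}Q=e^{\zeta+i\alpha\varphi}/\sqrt{\varphi'}$, which is (1.2). For $z=1$, $P+Q=e^\zeta/\sqrt{\varphi'}$ is the known stationary profile.

The reweighted law in [2, (1.15)], at variance $2$, is $\nu_{i\pi}$. It is thus the stationary reparametrisation at $z=\cosh\pi$.

### 5.2 Growth rate

**Theorem 2.** *Let $L>0$, $z>0$ and $u,v\in\mathbb R$. Start (3.3)–(3.4) from any continuous profile with $P,Q\ge0$ and $P+Q>0$. Almost surely, as $t\to\infty$ through the integers,*
$$
\frac{\log m(t)}t\longrightarrow\gamma(z)\equiv-\frac1{24}+\frac12\,\partial_L\log\mathcal Z . \tag{5.2}
$$
*In the stationary state, $\mathbb E\log[m(t)/m(0)]=\gamma(z)\,t$ for every $t$.*

*Proof.* Since $\psi(a)=\log(a-\frac12)+\varepsilon^2/24+O(\varepsilon^4)$, the first two terms of (3.2) contribute $-\frac1{24}$. For $u,v>0$, the last term tends to $\frac12\partial_L\log\mathcal Z$, by Appendix A.3. Lemma 3(3) then gives
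$$
\mathbb E_0[w\mathcal I]=-\tfrac1{24}\mathcal Z+\tfrac12\partial_L\mathcal Z .
$$
Both sides are entire in $(u,v)$, by Appendix A.2. So $\gamma_\varepsilon\to\gamma(z)$ for all real $u,v$.

In the stationary lattice model with $m_0=1$, we have $\mathbb E\log m_n=n\varepsilon^2\gamma_\varepsilon$. The $L^2$ bound lets us pass to the limit, which proves the statement about the mean. By Birkhoff's ergodic theorem, $t^{-1}\log m(t)$ then has an almost sure limit with mean $\gamma(z)$.

Changing the initial label of a lattice path changes its number of factors $z$ by at most one. So any initial profile with $P+Q$ between two positive constants gives a mass within constant factors of the mass grown from the constant profile $e_1$, uniformly in time. This comparison survives the limit by Lemma 3(1).

The almost sure limit is therefore the same for all such initial profiles. Restarting the stationary solution at an integer time $s$ shows that the limit depends only on the noise after time $s$. By Kolmogorov's zero–one law, it is constant. ∎

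### 5.3 Counting traversals

Start from the constant profile $e_1$. The bounds of Appendix B are locally uniform in complex $z$. Hence $m(t)=\sum_jz^jm^{(j)}(t)$ is entire in $z$, and its coefficients are limits in law of the lattice ones.

The coefficient $m^{(j)}$ is the partition function of polymers with $j$ label changes, and this count differs from the number of traversals by at most one. The normalised coefficients thus give the quenched law of the count $n_t$ for the ordinary polymer with free ends.

**Corollary 3.** *For almost every noise, $n_t/t$ satisfies a quenched large deviation principle, along integer $t$, with rate function*
$$
j\longmapsto\sup_{s\in\mathbb R}\big[sj-\gamma(e^s)+\gamma(1)\big].
$$
*It concentrates at*
$$
J=-\partial_L\frac{\mathcal Z_{u,v+1}}{\mathcal Z_{u,v}}=\frac{\partial_L^2\log\mathcal Z_{u,v}}{u+v}, \tag{5.3}
$$
*where $\mathcal Z_{u,v}$ is $\mathcal Z$ at $z=1$. The second form requires $u+v\ne0$.*

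*Proof.* By Theorem 2 and convexity, the scaled quenched cumulant generating function converges to $\gamma(e^s)-\gamma(1)$ for all $s$ simultaneously. This limit is smooth, so the Gärtner–Ellis theorem applies, and $J=\gamma'(1)$.

From (3.5), $\partial_z\mathcal Z|_{z=1}=-2\mathcal Z_{u,v+1}$, which gives the first form of $J$. From (4.3), $(u+v)\mathcal Z_{u,v+1}=(v^2-\partial_L)\mathcal Z_{u,v}$. This extends to all $u,v$ by analyticity and gives the second form. ∎

For $u,v>0$, the numerator in (5.3) is the variance of the JT energy $k^2$. At large $L$ it gives $J\sim3/[2(u+v)L^2]$.

As an example, take $(u,v)=(\frac12,1)$. The Jacobi function is then $\sinh(2k\alpha)/(k\sin2\alpha)$, so
$$
\mathcal Z=\frac{2\alpha}{\sin2\alpha}\,\frac{e^{\alpha^2/L}}{L^{3/2}},\qquad \gamma=-\frac1{24}-\frac3{4L}-\frac{\alpha^2}{2L^2},\qquad J=\frac1{L^2}.
$$
At this point the rate function is exactly that of reflecting Brownian motion without disorder.

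## 6 Conclusions and Outlook

The relative position of two EOW branes is a parameter of the open KPZ equation, namely the weight of a wall-to-wall traversal. With this parameter included, the stationary solution contains the full Schwarzian field. The JT partition function then gives both the growth rate and the traversal statistics.

We proved uniqueness of the stationary measure only on the lattice. In the continuum, Theorem 1 gives the limit of these unique measures, and uniqueness remains to be shown. The endpoint $z=0$, where the branes join into one geodesic and $P$ and $Q$ decouple, is not covered. It would also be interesting to find the analogue of $z$ for open ASEP and double-scaled SYK.

## A Some integrals and moments

Below, $C$ denotes constants independent of $N$, and $N$ is taken large enough.

### A.1 The undeformed integral

Put
$$
\Lambda_N(k)=\Big|\frac{\Gamma(a+ik)}{\Gamma(a)}\Big|^{2N}=\prod_{i\ge0}\Big(1+\frac{k^2}{(a+i)^2}\Big)^{-N}.
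$$
The product gives $\Lambda_N(k)\to e^{-Lk^2}$ and $-\log\Lambda_N\ge Nk\arctan(k/a)$ for $k\ge0$. So, for any fixed $c$, we have $\Lambda_N\le Ce^{-ck}$ for all large $N$. The product also gives
$$
0\le\frac{\partial_a\log\Lambda_N}{2N\varepsilon^2}\le Ck^2,\qquad \frac{\partial_a\log\Lambda_N}{2N\varepsilon^2}\to\frac{k^2}2 . \tag{A.1}
$$

Barraquand's normalisation of the two-layer Whittaker process [8, Section 1.4] reads, in our variables and for $u,v>0$,
$$
\mathbb E_0[g_0^ug_N^v]=\frac1{\Gamma(u+v)}\int_0^\infty\frac{k\sinh2\pi k}{\pi^2}\,|\Gamma(u+ik)\Gamma(v+ik)|^2\Lambda_N(k)\,dk . \tag{A.2}
$$
His process has an unnormalised $g$ and a weight $e^{-\sum\iota_j}$. Integrating out the scale of $g$ produces the factor $\Gamma(u+v)$.

### A.2 Moments, and proof of Lemma 3(2)

Define two walks
$$
\lambda_1(j)=-\sum_{i\le j}\sigma_i\log(\varepsilon X_i),\qquad \lambda_2(j)=-\sum_{i\le j}\sigma_i\log(\varepsilon Y_i),
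$$
and let $K=\exp(\max_j|\lambda_1|+\max_j|\lambda_2|)$. The steps have mean $O(\varepsilon^2)$ and variance $\varepsilon+O(\varepsilon^2)$. By Donsker's theorem, the walks converge to independent standard Brownian motions.

By Doob's inequality, every fixed moment of $K$ is bounded in $N$. The quantities $g_j^{\pm1}$, $\iota_j/\varepsilon$ and $\hat\ell_j/\hat\ell_i$ are all bounded by $CK^C$.

Since $|\Gamma(p+ik)|\le\Gamma(p)$, (A.2) gives $\mathbb E_0[g_0g_N^p]\le C\,\Gamma(p)^2/p!$ for integers $p\ge1$. Summing the exponential series,
$$
\mathbb E_0[g_0e^{g_N}]\le C+C\sum_{p\ge1}p^{-2}\le C . \tag{A.3}
$$
As $1-z^2<1$, Hölder's inequality now bounds $w_N$ in $L^q$ for some $q>1$. In particular, $K$ has bounded moments under the weighted law too.

We have $\hat\ell_j/\hat\ell_0=e^{\lambda_1(j)}$ and $g_j/g_0=e^{\lambda_2(j)-\lambda_1(j)}$. Also $\iota_j=\varepsilon g_j(1+o(1))$, uniformly in $j$ and in probability. In the limit, $B=\lambda_2-\lambda_1$ and $\zeta=(\lambda_1+\lambda_2)/2$ are independent and have the required variances. So the profile and $w_N$ converge jointly to (3.6) and $w$. Uniform integrability of $w_N$ proves Lemma 3(2).

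By Fatou's lemma, (A.3) also holds in the continuum, locally uniformly in $L$. Thus $w$ is bounded in some $L^q$ with $q>1$, locally uniformly in $L$, $z$ and complex $u,v$. After Brownian scaling to $[0,1]$, each parameter derivative of $w$ is $w$ times a variable with all moments. Hence $\mathcal Z$ is smooth in $(L,z)$. It is entire in $(u,v)$, as are its derivatives and $\mathbb E_0[w\mathcal I]$.

### A.3 The deformed integral

Let $u,v>0$ and $y=1-z^2$. For $|y|<1$, expand $e^{yg_N}$ and apply (A.2) at $(u,v+p)$ for $p\ge0$. We have
$$
\frac{|\Gamma(v+p+ik)|^2}{\Gamma(u+v+p)}=\frac{|\Gamma(v+ik)|^2}{\Gamma(u+v)}\,\frac{(v+ik)_p(v-ik)_p}{(u+v)_p}.
$$
The series converges absolutely by Appendix A.2. It sums to (4.3), with $\mathcal Z_N$ and $\Lambda_N$ in place of $\mathcal Z$ and $e^{-Lk^2}$.

Euler's integral representation gives
$$
\big|\Gamma(u+ik)\Gamma(v+ik)\,{}_2F_1(v+ik,v-ik;u+v;y)\big|\le Ce^{\pi k/2},
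$$
locally uniformly in $\operatorname{Re}y<1$. Both sides of the formula for $\mathcal Z_N$ are therefore analytic there, so it holds for all $z>0$.

Dominated convergence now gives (4.3). Together with (A.1), it also gives
$$
-\frac{\partial_a\log\mathcal Z_N}{2N\varepsilon^2}\to\frac12\,\partial_L\log\mathcal Z .
$$

## B The continuum limit

### B.1 Kernels

The rescaled recursion is $\hat Z(n)=(1+\eta(n,\cdot))\,T\hat Z(n-1)$, where the $\eta$ are independent and centred. In the bulk, $\operatorname{Var}\eta=\varepsilon/(2-\varepsilon)$. At every site, $\|\eta\|_p\le C\sqrt\varepsilon$ and $\mathbb E(1+\eta)^{-p}\le C$ for each fixed $p$.

The mean evolution is $T=(1+\kappa)T_0$. Here $T_0$ is its value at $u=v=\frac12$, and $\kappa$ vanishes except at the end sites, where
$$
\kappa_0=-\varepsilon(u-\tfrac12)+O(\varepsilon^2),\qquad \kappa_N=-\varepsilon(v-\tfrac12)+O(\varepsilon^2).
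$$

Extend $Z$ to all integers using the involutions
$$
Z(-x)=(2e_1\ell-1)Z(x),\qquad Z(2N-x)=(2e_2r-1)Z(x).
$$
Then $T_0$ is one step of the simple random walk. Its powers are sums over images, in which the $p$-th image carries a matrix of norm at most $C^{|p|}$. For bounded $n\varepsilon^2$, Gaussian estimates give
$$
\|T_0^n(x,y)\|\le\frac C{\sqrt{n+1}},\qquad \sum_y\|T_0^n(x,y)\|\le C . \tag{B.1}
$$
By the local limit theorem, $T_0^n/2\varepsilon$ converges to the continuum image sum $G^0_t$, with a factor $\frac12$ when $y$ is an end site.

Now iterate
$$
T^n=T_0^n+\sum_{i=0}^{n-1}T_0^{n-1-i}\,\kappa\,T_0T^i .
$$
Relative to (B.1), the $p$-th iterate gains a factor at most $(C\varepsilon\sqrt n)^p/\Gamma(\frac{p+1}2)$. So $T$ also satisfies (B.1), and the series converges term by term as Riemann sums. The limit of $T^n/2\varepsilon$ solves
$$
G_t(x,y)=G^0_t(x,y)-\frac12\int_0^t\Big[(u-\tfrac12)G^0_{t-s}(x,0)G_s(0,y)+(v-\tfrac12)G^0_{t-s}(x,L)G_s(L,y)\Big]ds .
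$$
This is the heat kernel for (3.4).

### B.2 Proof of Lemma 3(1)

We follow the chaos expansion method of [14], in the form of [15, Theorem 2.3]. That theorem concerns multilinear polynomials in independent centred variables of unit variance, with uniformly integrable squares, attached to cells of equal vanishing volume. Suppose that the rescaled kernels converge in $L^2$ at each order, and that the tails of the series are uniformly small in $L^2$. Then the polynomials converge jointly in law to the corresponding Wiener chaos series.

Expand $\hat Z(n,x)$ in the variables $\eta/\sqrt{\operatorname{Var}\eta}$, whose fourth moments are bounded. The cells have area $2\varepsilon^3$, and the kernels are products of powers of $T$.

By (B.1), $\sum_y\|T^n(x,y)\|^2\le C/\sqrt{n+1}$. The squared norm of the term of order $p$ is therefore at most $C^p/\Gamma(1+p/2)$, which controls the tails.

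The same bound shows that a time gap shorter than $\delta$ contributes $O(\sqrt\delta)$ to the squared norm. Away from short gaps, the kernels are bounded and converge at interior points. So they converge in $L^2$. The limit is the chaos series of the mild solution of (3.3). The same argument applies to the mass.

### B.3 Proof of Lemma 3(3)

Write $m_{n+1}/m_n=(1+\delta_n)(1+U_n)$, where $1+\delta_n\ge\frac12$ is the effect of $T$ and
$$
U_n=\sum_xp_x\,\eta(n+1,x),\qquad \sum_xp_x=1,\qquad 0\le p_x\le C\varepsilon K^C .
$$
Here $K$ refers to the zigzag at time $n$. For odd $n$ we have $\delta_n=0$. For even $n$,
$$
m_n\delta_n=\varepsilon\big[\kappa_0\,\ell(\hat Z_1)+\kappa_N\,r(\hat Z_{N-1})+(z-1)(\hat Q_1+\hat P_{N-1})\big].
$$
Since $\hat Q_1=\hat\ell_1\iota_1/z$ and $\hat P_{N-1}=\hat\ell_{N-1}\iota_N$, we get $|\delta_n|\le C\varepsilon^2K^C$.

Conditionally on the past, the Marcinkiewicz–Zygmund inequality gives $\|U_n\|_p\le C\varepsilon K^C$. Jensen's inequality gives $\mathbb E(1+U_n)^{-p}\le C$. Taylor expansion then yields
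$$
\mathbb E\Big[\log\frac{m_{n+1}}{m_n}\,\Big|\,\text{past}\Big]=\delta_n-\frac12\sum_xp_x^2\operatorname{Var}\eta+O(\varepsilon^3K^C),
$$
and the conditional second moment is $O(\varepsilon^2K^C)$.

By stationarity, $K$ has bounded moments at all times. Splitting $\log m_n$ into its drift and a martingale therefore bounds it in $L^2$ for bounded $n\varepsilon^2$.

Finally, average the drift over two steps and use Appendix A.2. This gives $\gamma_\varepsilon\to\mathbb E_0[w\mathcal I]/\mathcal Z$, with
$$
\mathcal I=\frac{(\frac12-u)P(0)+(\frac12-v)Q(L)+(z-1)\big(Q'(0)-P'(L)\big)}{2m}-\frac{\int_0^L(P+Q)^2}{2m^2},
$$
evaluated on $Z_*$. The two derivatives exist because $f$ is $C^1$, $f(0)=0$ and $f(L)=1$. ∎

## C Matching correlators

By (3.6), the stationary solution determines $f=zQ/(P+zQ)$. For $x<y$, define the observable
$$
\mathcal O(x,y)=\frac{\sqrt{f'(x)f'(y)}}{f(y)-f(x)}=\frac{\alpha\sqrt{\varphi'(x)\varphi'(y)}}{\sin\alpha(\varphi(y)-\varphi(x))}.
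$$
The last expression is the Schwarzian bilocal. Both it and its inverse are bounded by $Ce^{C\sup|B|}$ for fixed $x<y$, so they have all moments. Theorem 1 gives, at every time,
$$
\mathbb E_{\rm KPZ}\prod_i\mathcal O(x_i,y_i)^{2\Delta_i}=\int\prod_i\mathcal O(x_i,y_i)^{2\Delta_i}\,d\nu_\alpha .
$$
This holds for all real $\Delta_i$ and every interleaving of the pairs $(x_i,y_i)$, so it includes the crossed correlators.

The Liouville description of [1, 2] extends as well. Let $u+v>0$, and consider the Hamiltonian $-\partial_\phi^2+e^{-\phi}$ between the boundary wavefunctions
$$
e^{-u\phi}\qquad\text{and}\qquad e^{-v\phi}\;{}_0F_1\big(;u+v;(1-z^2)e^{-\phi}\big).
$$
In the Feynman–Kac formula, put $e^{-\phi(x)}=cf'(x)$, so that $\int_0^Le^{-\phi}=c$. The integral over the zero mode is
$$
\int_0^\infty c^{u+v-1}e^{-c}\,{}_0F_1\big(;u+v;(1-z^2)cf'(L)\big)\,dc=\Gamma(u+v)\,e^{(1-z^2)f'(L)},
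$$
which reproduces the weight $w$.

Since $\log\ell(Z_*)=\zeta+\phi/2+\text{const}$, correlators of the increments of $\log\ell(Z)$ are Liouville amplitudes between these two wavefunctions. At $z=1$ the factor ${}_0F_1$ equals one, and we recover the amplitudes of [1, 2].
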